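\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks[4]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hrad}{H^1_{\mathrm{rad}}}

\begin{document}
\title[Sirakov's conjecture for cooperative systems]{Sirakov's conjecture for all cooperative homogeneous Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\geq1$ and let $f:[0,\infty)^n\to\R^n$ be cooperative, irreducible and homogeneous of degree $p>1$. We prove that every positive decaying solution of
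\[
 -\Delta u+u=f(u)\quad\text{in }\R^N
\]
is a translate of $\xi w$, where $f(\xi)=\xi$ and $w$ is the positive radial solution of $-\Delta w+w=w^p$. In particular, Sirakov's equal-frequency conjecture holds for any number of components and any irreducible matrix of attractive couplings. The same classification holds in balls. We also show that equality of the frequencies cannot be dropped: in $\R^3$, the two-component cubic system can have two least-energy positive solutions in the weak-coupling range.

The proof of the classification replaces the $n$ components by two envelopes, built from the largest and the smallest logarithmic derivative. These solve scalar equations with oppositely monotone coefficients, and a weighted Pohozaev identity shows that they coincide.
\end{abstract}

\maketitle

\section{Introduction and main results}

Mixtures of Bose--Einstein condensates and incoherent beams in Kerr media are modelled by systems of cubic Schr\"odinger equations. Standing waves whose $n$ components share one frequency solve
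\begin{equation}\label{cubic}
 -\Delta u_i+u_i=\sum_{j=1}^n\beta_{ij}u_j^2u_i\quad\text{in }\R^N,\qquad i=1,\dots,n,
\end{equation}
where $N\leq3$ and $B=(\beta_{ij})$ is the coupling matrix. A solution is called \emph{synchronized} if its components are constant multiples of one function. Finding the synchronized positive solutions is a problem of linear algebra, and the issue is whether there are others.

For $n=2$, write $\beta_{ii}=\mu_i>0$ and $\beta_{12}=\beta_{21}=\beta>0$. Sirakov \cite[Remark~2]{Sirakov} conjectured that the synchronized solution is the only positive one, up to translation, when $\beta<\min\mu_i$ or $\beta>\max\mu_i$. Small $\beta$ was treated by Ikoma \cite{Ikoma}, strong coupling and the case $N=1$ by Wei and Yao \cite{WeiYao}, and $\beta$ just below $\min\mu_i$ by Chen and Zou \cite{ChenZou}. Chen, Liu, Wei and Yang \cite{CLWY} recently completed the proof by covering $0<\beta<\min\mu_i$ for $N\in\{2,3\}$. Their argument rests on a common potential for the two equations and on an exact cancellation in the cubic terms. Criteria for other two-component systems are given in \cite{Mandel,QS}.

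Less is known for $n\geq3$. Correia \cite{Correia} proved that ground states are synchronized, which says nothing about solutions of higher energy. Byeon, Heo and Wang \cite{BHW} proved that all positive solutions are synchronized when $B$ is symmetric, has nonnegative entries and no zero row, and has exactly one positive eigenvalue. This excludes weak coupling, where $B$ is positive definite. For a dense set of the nonsingular matrices with at least two positive eigenvalues, they constructed domains on which synchronization fails, and they describe the case $n\geq3$ as largely open. This leaves the following question.
\begin{center}
\bfseries
Is every positive solution of \eqref{cubic} synchronized, whatever the number of components and the attractive couplings?
\end{center}
We show that it is, and that neither the cubic power nor the variational structure plays a role. Let $f\in C([0,\infty)^n;\R^n)$ be of class $C^1$ in $(0,\infty)^n$, and consider the following conditions.
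\begin{itemize}
\item[(F1)] For some $p>1$, $f(ts)=t^pf(s)$ for all $t>0$ and $s\in[0,\infty)^n$.
\item[(F2)] $\partial_jf_i\geq0$ in $(0,\infty)^n$ whenever $i\ne j$.
\item[(F3)] For each nonempty proper subset $I\subset\{1,\dots,n\}$ there are $i\in I$ and $j\notin I$ such that $\partial_jf_i>0$ in $(0,\infty)^n$.
\end{itemize}
For $\Omega=\R^N$ or a ball, a \emph{positive solution} of
\begin{equation}\label{sys}
 -\Delta u+\lambda u=f(u)\quad\text{in }\Omega
\end{equation}
is a solution $u\in C^2(\Omega;(0,\infty)^n)$ that tends to zero at infinity or on $\partial\Omega$, respectively. Put $p_S=\frac{N+2}{N-2}$ for $N\geq3$ and $p_S=\infty$ for $N\leq2$. We recall that
\begin{equation}\label{scalar}
 -\Delta w+w=w^p\quad\text{in }\R^N
\end{equation}
has exactly one positive radial decaying solution $w$ if $p<p_S$, and none if $p\geq p_S$; see \cite{BL,Kwong}. Our main result is the following.

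\begin{theorem}\label{thm:main}
Let $N,n\geq1$, $\Omega=\R^N$ and $\lambda=1$, and assume \textup{(F1)--(F3)}. If $p<p_S$, the positive solutions of \eqref{sys} are exactly the functions
\[
 u(x)=\xi\,w(x-x_0),\qquad x_0\in\R^N,\quad \xi\in(0,\infty)^n,\quad f(\xi)=\xi .
\]
If $p\geq p_S$, there is no positive solution.
\end{theorem}

\begin{remark}
For $p<p_S$, standard regularity theory shows that positive $H^1$ solutions are classical and tend to zero, so they are covered. Condition (F3) serves only to give the components a common centre. It is not needed for radial solutions.
\end{remark}

\begin{corollary}\label{cor:cubic}
Let $N\leq3$ and $p=3$. Let $B$ be an irreducible real $n\times n$ matrix with $\beta_{ij}\geq0$ for $i\neq j$. The positive solutions of \eqref{cubic} are exactly
\[
 u_i(x)=\sqrt{\sigma_i}\,w(x-x_0),\qquad x_0\in\R^N,\quad\sigma\in(0,\infty)^n,\quad B\sigma=(1,\dots,1)^{T}.
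\]
In particular, if $B$ is invertible, there is at most one positive solution up to translation.
\end{corollary}

The matrix need not be symmetric, and its diagonal entries may have either sign. A reducible symmetric matrix splits the system into independent blocks, to each of which the corollary applies. Theorem~\ref{thm:main} also classifies the positive solutions of
\[
 -\Delta u+u=\mu_1u^{2q-1}+\beta u^{q-1}v^q,\qquad
 -\Delta v+v=\mu_2v^{2q-1}+\beta u^qv^{q-1}
\]
for all $\mu_1,\mu_2,\beta>0$ and $1<2q-1<p_S$. Up to translation, they correspond one-to-one to the positive roots $k=v/u$ of $\mu_1+\beta k^q=\mu_2k^{2q-2}+\beta k^{q-2}$.

The proof works equally well in a ball $B_R$. Let $\lambda_1(B_R)$ be the first Dirichlet eigenvalue of $-\Delta$.

\begin{theorem}\label{thm:ball}
Let $N,n\geq1$, $\Omega=B_R$ and $\lambda>-\lambda_1(B_R)$, and assume \textup{(F1)} and \textup{(F2)} with $p\leq p_S$. The positive solutions of \eqref{sys} are exactly the functions $\xi w_R$, where $\xi\in(0,\infty)^n$, $f(\xi)=\xi$, and $w_R$ is a positive solution of $-\Delta w_R+\lambda w_R=w_R^p$ in $B_R$. There is at most one such $w_R$.
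\end{theorem}

The ball cannot be replaced by an arbitrary domain, by \cite{BHW}. Condition (F2) cannot be omitted from Theorem~\ref{thm:main}, since weak repulsion produces positive multi-bump solutions \cite{LinWei}. It remains to ask whether the uniqueness theorem of \cite{CLWY} survives when the frequencies differ. We show that it does not. Consider
\begin{equation}\label{uneq}
 -\Delta u+u=\mu_1u^3+\beta uv^2,\qquad
 -\Delta v+\eps^2v=\mu_2v^3+\beta u^2v\quad\text{in }\R^3,
\end{equation}
with energy
\[
 \mathcal E(u,v)=\frac12\int\bigl(|\nabla u|^2+u^2+|\nabla v|^2+\eps^2v^2\bigr)
 -\frac14\int\bigl(\mu_1u^4+2\beta u^2v^2+\mu_2v^4\bigr).
\]
With $w$ the solution of \eqref{scalar} for $N=p=3$, let
\begin{equation}\label{tau}
 \tau_0:=\inf_{\phi\in D^{1,2}(\R^3)\setminus\{0\}}\frac{\int|\nabla\phi|^2}{\int w^2\phi^2}\in(0,1).
\end{equation}

\begin{theorem}\label{thm:two}
Let $0<\mu_1\leq\mu_2$. For every sufficiently small $\eps>0$ there is $\beta\in(0,\tau_0\mu_1)$, with $\tau_0\mu_1-\beta$ of order $\sqrt\eps$, such that \eqref{uneq} has two distinct positive radial $H^1$ solutions. Both minimize $\mathcal E$ among all positive radial $H^1$ solutions.
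\end{theorem}

The threshold $\tau_0$ appears in the work of Bartsch, Zhong and Zou, who obtained uniqueness for each fixed $\beta\leq\tau_0\mu_1$ once $\eps$ is small \cite[Theorem~2.5]{BZZ}. Theorem~\ref{thm:two} shows that this smallness is not uniform in $\beta$. Multiplicity for unequal frequencies is also studied by Wei, Zhong and Zou \cite{WZZ}. The point here is that it occurs for $\beta<\min\mu_i$ and at the least-energy level. We do not decide whether the same can happen in $\R^2$.

We now outline the proof of Theorem~\ref{thm:main}. For a radial solution, let $z_i=-u_i'/u_i$. Define two envelopes $y_\pm$ by $y_\pm(0)=1$ and
\[
 -y_+'/y_+=\max_iz_i,\qquad -y_-'/y_-=\min_iz_i .
\]
The new observation is that they solve
\[
 -\Delta y_\pm+\lambda y_\pm=K_\pm(r)\,y_\pm^p,
\]
with $K_+$ nondecreasing and $K_-$ nonincreasing. All information about the coupling is reduced to these two monotonicity properties. Moreover, $\eta=y_+/y_-$ is nonincreasing by construction.

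The remaining tools come from the scalar theory. We use the weighted Pohozaev functions $J_\pm$ of Kawano, Ni and Yotsutani \cite{KNY} and Shioji and Watanabe \cite{SW}, and the combination $X=J_+-\eta^2J_-$. This combination is used in \cite{SW}, and was applied to the two components of \eqref{cubic} in \cite{CLWY}. In our setting $J_+$ is nonnegative up to some radius, and $J_-$ is nonnegative beyond it. Hence $X/\eta^2$ is nondecreasing on the inner interval and $X$ is nondecreasing on the outer one. The values at the two ends then force $X\equiv0$ and $\eta\equiv1$.

Section~\ref{sec:env} proves radial symmetry and constructs the envelopes. Section~\ref{sec:poh} studies their Pohozaev functions, and Section~\ref{sec:ratio} their ratio. Section~\ref{sec:uneq} contains the estimates for \eqref{uneq}. The theorems are proved in Section~\ref{sec:proofs}.

\section{Symmetry and the envelope reduction}\label{sec:env}

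In Sections~\ref{sec:env}--\ref{sec:ratio} we assume (F1) and (F2), and $u$ is a positive solution of \eqref{sys} in one of two settings:
\begin{itemize}
\item[(W)] $\Omega=\R^N$, $\lambda=1$, and we put $R=\infty$;
\item[(B)] $\Omega=B_R$, $\lambda>-\lambda_1(B_R)$ and $p\leq p_S$.
\end{itemize}
We write $m=N-1$ and $r=|x|$. Constants may depend on $u$. By (F1), (F2) and continuity,
\begin{equation}\label{fbounds}
 |f(s)|\leq C|s|^p,\qquad f_i(s)\geq f_i(s_ie_i)\geq-Cs_i^p .
\end{equation}

\begin{lemma}\label{lem:comp}
In case \textup{(W)}, $u_i\asymp r^{-m/2}e^{-r}$ for large $r$. In case \textup{(B)}, $u\in C^1(\overline\Omega)$ and $u_i\asymp R-r$. Consequently $u\in H^1_0(\Omega;\R^n)$, and for some $M\geq1$ the values of $u$ lie in the cone
\[
 \mathcal C=\{s\in(0,\infty)^n:\ s_i\leq Ms_j\text{ for all }i,j\}.
\]
\end{lemma}

\begin{proof}
In case (B), $\Delta u$ is bounded, so $u\in C^1(\overline\Omega)$. By \eqref{fbounds}, $-\Delta u_i+Cu_i\geq0$, and Hopf's lemma gives the lower bound.

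In case (W), the sum $S=\sum_iu_i$ satisfies $-\Delta S+S\leq CS^p$ and tends to zero. Comparison gives $S\leq Ce^{-r/2}$. Hence, with $\omega=Ce^{-(p-1)r/2}$,
\[
 -\Delta S+(1-\omega)S\leq0,\qquad -\Delta u_i+(1+\omega)u_i\geq0 .
\]
The functions $\Gamma_\pm=r^{-m/2}e^{-r}(1\pm r^{-1/2})$ satisfy
\[
 (-\Delta+1)\Gamma_\pm=(\mp1+o(1))\,r^{-3/2}\,\Gamma_\pm\quad\text{as }r\to\infty.
\]
The maximum principle outside a large ball gives $S\leq C\Gamma_-$ and $u_i\geq C^{-1}\Gamma_+$. Interior estimates then show that $\nabla u$ decays exponentially.
\end{proof}

The next lemma is the moving-plane theorem of Troy \cite{Troy} and Busca and Sirakov \cite{BS}. We include a proof because $f$ need not be Lipschitz near the boundary of the orthant.

\begin{lemma}\label{lem:sym}
In case \textup{(B)}, $u$ is radial. In case \textup{(W)}, if \textup{(F3)} holds, $u$ is radial about some point.
\end{lemma}

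\begin{proof}
The cone $\mathcal C$ is convex and closed under the componentwise minimum $\wedge$, and $|Df(s)|\leq C|s|^{p-1}$ on $\mathcal C$. Let $t\in\R$ in case (W) and $t\in(0,R)$ in case (B). Put
\[
 \Sigma_t=\Omega\cap\{x_1>t\},\qquad u^t(x)=u(2t-x_1,x'),\qquad\varphi=u-u^t .
\]
At a point where $\varphi_i>0$, (F2) gives
\[
 f_i(u)-f_i(u^t)\leq f_i(u)-f_i(u\wedge u^t)\leq C|u|^{p-1}|\varphi^+| .
\]
Testing the equation for $\varphi_i$ with $\varphi_i^+\in H^1_0(\Sigma_t)$ and summing, we get
$\|\varphi^+\|_{H^1}^2\leq C\int_{\Sigma_t}|u|^{p-1}|\varphi^+|^2$. By the H\"older and Sobolev inequalities, there is $c_0>0$ independent of $t$ such that
\begin{equation}\label{alt}
 \text{either }\varphi\leq0\text{ in }\Sigma_t,\quad\text{or}\quad
 \int_{\Sigma_t\cap\{\varphi^+\neq0\}}|u|^{(p-1)(N+1)}\geq c_0 .
\end{equation}
So $\varphi\leq0$ when $t$ is close to $R$. Let $t_0$ be the infimum of the $t$ such that this holds for all larger values. In case (W), $t_0$ is finite because $u$ is positive and tends to zero.

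Suppose that we are in case (W), or that $t_0>0$. For $t=t_0$ we have $\varphi\leq0$ and
\[
 -\Delta\varphi_i+\lambda\varphi_i=\sum_jc_{ij}\varphi_j,\qquad
 c_{ij}=\int_0^1\partial_jf_i(u^t+\tau\varphi)\dd\tau .
\]
The $c_{ij}$ are bounded, and nonnegative for $i\neq j$. By the strong maximum principle, each $\varphi_i$ is negative or identically zero. If all were negative, the integral in \eqref{alt} would tend to zero as $t\uparrow t_0$ by dominated convergence, contradicting the definition of $t_0$. So $I=\{i:\varphi_i\equiv0\}$ is nonempty.

In case (B), the boundary values exclude this. Thus $t_0=0$ in every direction, and $u$ is radial. In case (W), the equation for $i\in I$ shows that $j\in I$ whenever $\partial_jf_i>0$. By (F3), $\varphi\equiv0$. Hence $u$ has a hyperplane of symmetry in every direction. All these hyperplanes contain the barycentre of $u_1$, so $u$ is radial about that point.
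\end{proof}

From now on $u$ is radial about the origin. Define
\[
 z_i:=-\frac{u_i'}{u_i},\qquad V_i:=\frac{f_i(u)}{u_i}.
\]
Then $z_i\in C^1([0,R))\cap C^2((0,R))$ and $z_i(0)=0$. By Lemma~\ref{lem:comp}, $|V_i|\leq C|u|^{p-1}$. The radial equation reads
\begin{equation}\label{ric}
 V_i=z_i'-z_i^2+\frac mrz_i+\lambda .
\end{equation}

\begin{lemma}\label{lem:z}
On $(0,R)$,
\begin{equation}\label{key}
 V_i'+(p-1)z_iV_i=\sum_{j\neq i}\frac{u_j}{u_i}\,\partial_jf_i(u)\,(z_i-z_j).
\end{equation}
Moreover, as $r\to R$,
\begin{equation}\label{zend}
 z_i\asymp1\ \text{ in case \textup{(W)}},\qquad z_i=\frac1{R-r}+O(1)\ \text{ in case \textup{(B)}}.
\end{equation}
\end{lemma}

\begin{proof}
The function $g_i(s)=f_i(s)/s_i$ is homogeneous of degree $p-1$, so $\sum_ju_j\partial_jg_i(u)=(p-1)V_i$. Also $V_i'=-\sum_ju_j\partial_jg_i(u)z_j$. Adding $z_i$ times the first identity to the second gives \eqref{key}.

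In case (W), $(r^mu_i')'=r^m(1-V_i)u_i$ is integrable. The limit of $r^mu_i'$ is zero because $u_i$ decays exponentially. Thus $-r^mu_i'(r)=\int_r^\infty s^m(1-V_i)u_i\dd s$, and \eqref{zend} follows from Lemma~\ref{lem:comp}. In case (B), $u_i\in C^2([0,R])$ by the equation, $u_i(R)=0$ and $u_i'(R)<0$. Taylor's formula gives \eqref{zend}.
\end{proof}

We now introduce the envelopes:
\begin{equation}\label{env}
 \begin{gathered}
 z_+:=\max_iz_i,\qquad z_-:=\min_iz_i,\qquad y_\pm(r):=\exp\Bigl(-\int_0^rz_\pm\Bigr),\\
 V_\pm:=z_\pm'-z_\pm^2+\frac mrz_\pm+\lambda,\qquad K_\pm:=V_\pm\,y_\pm^{1-p}.
 \end{gathered}
\end{equation}
Here $z_\pm'$ is the right derivative, which exists everywhere. The functions $y_\pm$ are $C^1$ with locally Lipschitz derivative, and almost everywhere
\begin{equation}\label{yeq}
 y_\pm''+\frac mry_\pm'-\lambda y_\pm+K_\pm y_\pm^p=0 .
\end{equation}
By \eqref{zend}, $y_\pm$ and $y_\pm'$ decay exponentially in case (W). In case (B), $y_\pm\asymp R-r$ and $-y_\pm'\asymp1$ near $R$.

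\begin{proposition}\label{prop:K}
The functions $V_\pm$ are bounded, $K_+$ is nondecreasing, $K_-$ is nonincreasing, and
\[
 K_+(0^+)\geq K_-(0^+)>0 .
\]
\end{proposition}

\begin{proof}
For each $r$ there is an index $i$ with $z_+(r)=z_i(r)$ and $z_+'(r)=z_i'(r)$. For this index $V_+(r)=V_i(r)$, so $V_+$ is bounded. The same holds for $V_-$.

On a compact subinterval of $(0,R)$, all the functions $z_i+Cr^2$ are convex if $C$ is large, and so is their maximum $z_++Cr^2$. Therefore $z_+'$ is right-continuous and locally of bounded variation, and the singular part of the measure $\mathrm dz_+'$ is nonnegative. By \eqref{env}, the same is true of $V_+$ and $K_+$.

It remains to examine the absolutely continuous part. Two almost everywhere differentiable functions that agree on a set have the same derivative almost everywhere on it. Applying this twice, we find $z_+'=z_i'$ and $z_+''=z_i''$ almost everywhere on $\{z_+=z_i\}$. On that set $z_i\geq z_j$ for all $j$. Hence \eqref{key} and (F2) give, almost everywhere there,
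\[
 y_+^{p-1}K_+'=V_+'+(p-1)z_+V_+=V_i'+(p-1)z_iV_i\geq0 .
\]
So $\mathrm dK_+\geq0$. For $z_-$, convexity becomes concavity and the right-hand side of \eqref{key} is nonpositive. So $\mathrm dK_-\leq0$.

By \eqref{ric}, $V_i(0)=Nz_i'(0)+\lambda$. For small $r$, the maximum of the $z_i(r)$ is attained only at indices that maximize $z_i'(0)$. Thus $K_+(0^+)=\max_iV_i(0)$, and likewise $K_-(0^+)=\min_iV_i(0)$. Finally, $y_-\in H^1_0(\Omega)$, and \eqref{yeq} gives
\[
 \int_\Omega K_-y_-^{p+1}=\int_\Omega\bigl(|\nabla y_-|^2+\lambda y_-^2\bigr)>0 .
\]
Since $K_-$ is nonincreasing, $K_-(0^+)>0$.
\end{proof}

\section{Pohozaev functions of the envelopes and their signs}\label{sec:poh}

Following \cite{SW}, set
\begin{gather*}
 \gamma:=\frac{2m}{p+3},\qquad\alpha:=(p+1)\gamma,\\
 a(r):=r^\alpha,\qquad b(r):=\gamma r^{\alpha-1},\qquad c(r):=\gamma(N-\alpha)r^{\alpha-2}.
\end{gather*}
Note that
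\begin{equation}\label{alpha}
 N-\alpha=\frac{N+2-(N-2)p}{p+3},\qquad\alpha-2=\frac{2\bigl((N-2)p+N-4\bigr)}{p+3}.
\end{equation}
Define
\begin{equation}\label{J}
 J_\pm:=\frac a2(y_\pm')^2+by_\pm y_\pm'+\frac{c-\lambda a}2y_\pm^2+\frac a{p+1}K_\pm y_\pm^{p+1}.
\end{equation}
These functions are locally of bounded variation in $(0,R)$.

\begin{lemma}\label{lem:dJ}
As measures on $(0,R)$,
\begin{equation}\label{dJ}
 \mathrm dJ_\pm=Gy_\pm^2\dd r+\frac a{p+1}y_\pm^{p+1}\dd K_\pm,
\end{equation}
where
\[
 G(r):=\frac\gamma2r^{\alpha-3}\bigl[(N-\alpha)(\alpha-2)-(p-1)\lambda r^2\bigr].
\]
\end{lemma}

\begin{proof}
We drop the subscript. Differentiating \eqref{J} and using \eqref{yeq}, we see that $\mathrm dJ-\frac a{p+1}y^{p+1}\dd K$ has density
\begin{align*}
 &\Bigl(\frac{a'}2-\frac{ma}r+b\Bigr)(y')^2+\Bigl(b'-\frac{mb}r+c\Bigr)yy'\\
 &\qquad+\Bigl(\frac{a'}{p+1}-b\Bigr)Ky^{p+1}+\Bigl(\lambda b+\frac{c'-\lambda a'}2\Bigr)y^2 .
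\end{align*}
The first three coefficients vanish by the choice of $a,b,c$. The last one equals $G$.
\end{proof}

\begin{proposition}\label{prop:sign}
There is $r_0\in[0,R]$ such that
\[
 J_+\geq0\ \text{ on }(0,r_0),\qquad J_-\geq0\ \text{ on }(r_0,R).
\]
If $N\geq2$, then $J_-(r)>0$ for all $r$ sufficiently close to $R$.
\end{proposition}

\begin{proof}
Recall that $K_\pm y_\pm^{p+1}=V_\pm y_\pm^2$ with $V_\pm$ bounded. In case (B), $J_-=\frac a2(y_-')^2+o(1)$ is therefore positive near $R$. In case (W), $J_-\to0$ at infinity. If moreover $N\geq2$, then $G<0$ for large $r$, and \eqref{dJ} gives $J_-(r)\geq-\int_r^\infty Gy_-^2>0$ there. This proves the last assertion. In all cases $\liminf_{r\to R}J_-\geq0$, so \eqref{dJ} and $\mathrm dK_-\leq0$ give
\begin{equation}\label{outer}
 G\leq0\text{ on }(r_0,R)\quad\Longrightarrow\quad J_-\geq0\text{ on }(r_0,R).
\end{equation}

\emph{Case 1: $N=1$, or $N=2$ and $\lambda\geq0$.} Here $G\leq0$ everywhere by \eqref{alpha}. We take $r_0=0$.

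\emph{Case 2: $N\geq3$.} Here $\alpha>2$, so $J_+(0^+)=0$. If $\lambda\geq0$, the bracket in $G$ is nonincreasing. If $\lambda<0$, then $p\leq p_S$ and the bracket is positive. Either way, there is $r_0\in[0,R]$ with $G\geq0$ on $(0,r_0)$ and $G\leq0$ on $(r_0,R)$. On $(0,r_0)$ we have $\mathrm dJ_+\geq0$ and hence $J_+\geq0$. On $(r_0,R)$ we use \eqref{outer}.

\emph{Case 3: $N=2$ and $\lambda<0$.} Now $N-\alpha=2\gamma$, and $K_+>0$ by Proposition~\ref{prop:K}. Hence
\[
 J_+=\frac a2y_+^2\Bigl[\Bigl(z_+-\frac\gamma r\Bigr)^2+\frac{\gamma^2}{r^2}-\lambda\Bigr]+\frac a{p+1}K_+y_+^{p+1}>0 .
\]
We take $r_0=R$.
\end{proof}

\section{Analysis of the ratio of the two envelopes}\label{sec:ratio}

Put
\[
 \delta:=z_+-z_-\geq0,\qquad\eta:=\frac{y_+}{y_-},\qquad X:=J_+-\eta^2J_-,\qquad Z:=\frac X{\eta^2}.
\]
Then $\eta\in C^1([0,R))$, $\eta(0)=1$ and $\eta'=-\delta\eta\leq0$.

\begin{lemma}\label{lem:X}
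As measures on $(0,R)$,
\begin{equation}\label{dX}
 \mathrm dX\geq2\delta\eta^2J_-\dd r,\qquad\mathrm dZ\geq2\delta\eta^{-2}J_+\dd r .
\end{equation}
Moreover,
\begin{equation}\label{Zode}
 Z=\frac{ay_-^2}{p+1}\Bigl[\delta'+\Bigl(\frac{p-1}2(z_++z_-)+\frac{m-\alpha}r\Bigr)\delta\Bigr],
\end{equation}
and
\begin{equation}\label{ends}
 X(0^+)=Z(0^+)\geq0,\qquad\lim_{r\to R}X=\lim_{r\to R}Z=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $y_+^2=\eta^2y_-^2$, the terms containing $G$ cancel in $\mathrm dJ_+-\eta^2\dd J_-$. By Proposition~\ref{prop:K},
\[
 \mathrm dJ_+-\eta^2\dd J_-=\frac a{p+1}\bigl(y_+^{p+1}\dd K_+-\eta^2y_-^{p+1}\dd K_-\bigr)\geq0 .
\]
The product rule, applied to $X$ and to $Z=\eta^{-2}J_+-J_-$, gives \eqref{dX}.

Substituting $y_\pm'=-z_\pm y_\pm$ in \eqref{J}, we obtain
\begin{equation}\label{Zform}
 Z=y_-^2\Bigl[\delta\Bigl(\frac a2(z_++z_-)-b\Bigr)+\frac a{p+1}(V_+-V_-)\Bigr].
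\end{equation}
Together with $V_+-V_-=\delta'-(z_++z_-)\delta+\frac mr\delta$, this yields \eqref{Zode}.

Near the origin, $z_\pm=O(r)$. If $N\geq2$, then \eqref{Zform} gives $Z=O(r^\alpha)\to0$. If $N=1$, then $a=1$ and $b=0$, so $Z(0^+)=(K_+(0^+)-K_-(0^+))/(p+1)\geq0$. Near $R$, both $\delta$ and $V_\pm$ are bounded. By \eqref{zend} and \eqref{Zform}, $Z$ decays exponentially in case (W), and $Z=O(R-r)$ in case (B). Since $|X|\leq|Z|$, \eqref{ends} follows.
\end{proof}

\begin{proposition}\label{prop:sync}
We have $z_1=\dots=z_n$ on $[0,R)$.
\end{proposition}

\begin{proof}
Take $r_0$ from Proposition~\ref{prop:sign}, and define
\[
 W(r):=\begin{cases}Z(r),&0<r<r_0,\\ \eta(r_0)^{-2}X(r),&r_0\leq r<R,\ r>0.\end{cases}
\]
One of the two ranges may be empty. By \eqref{dX}, $W$ is nondecreasing on each range. If $0<r_0<R$, the jump of $W$ at $r_0$ equals that of $Z$, which is nonnegative by \eqref{dX}. So $W$ is nondecreasing on $(0,R)$. By \eqref{ends}, it starts from a nonnegative value and tends to zero. Therefore $X\equiv Z\equiv0$.

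By \eqref{Zode}, the locally Lipschitz function $\delta$ now solves a homogeneous linear equation of first order, with continuous coefficient on $(0,R)$. If $N=1$, the coefficient is continuous up to $r=0$, and $\delta(0)=0$. If $N\geq2$, the first inequality in \eqref{dX} gives $\delta J_-\leq0$ almost everywhere. As $J_->0$ near $R$, $\delta$ vanishes there. In both cases $\delta\equiv0$.
\end{proof}

\section{Least-energy solutions for unequal frequencies}\label{sec:uneq}

This section concerns \eqref{uneq} and is independent of the previous three. After multiplying $(u,v)$ by $\sqrt{\mu_1}$, we may assume that $\mu_1=1$ and $\mu_2=\mu\geq1$. We write
\[
 \beta=\tau_0-\kappa\sqrt\eps,\qquad\sqrt\eps\leq\kappa<\tau_0/\sqrt\eps .
\]
Throughout, $\eps$ is small and constants depend only on $\mu$. Let $\|\cdot\|$ be the $H^1$ norm, and let $\|v\|_\eps^2=\int(|\nabla v|^2+\eps^2v^2)$.

We use two classical facts about $w$. It minimizes $\|u\|^4/\|u\|_4^4$, with minimum $\|w\|_4^4$. Also, $L=-\Delta+1-3w^2$ is an isomorphism from $\Hrad(\R^3)$ onto its dual; see \cite{Kwong} and \cite[Lemma~4.2]{NT}.

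The embedding $D^{1,2}(\R^3)\subset L^2(w^2\dd x)$ is compact, so $\tau_0$ is a simple isolated eigenvalue. Let $h>0$ be its radial eigenfunction:
\[
 -\Delta h=\tau_0w^2h,\qquad\int w^2h^2=1 .
\]
The Newtonian representation gives $h\asymp(1+|x|)^{-1}$, so $h\in L^4\cap L^6$. Put $h_\eps=he^{-\eps|x|}$, and define the nonnegative quadratic forms
\[
 q_0(v):=\|v\|_\eps^2-\tau_0\int w^2v^2,\qquad
 q(v):=\|v\|_\eps^2-\beta\int w^2v^2=q_0(v)+\kappa\sqrt\eps\int w^2v^2 .
\]
The equation for $h$ gives
\begin{equation}\label{heps}
 q_0(h_\eps)=2\eps^2\int h_\eps^2\leq C\eps .
\end{equation}

We shall see that the small component $v$ can either follow $h$ or spread over the scale $1/\eps$. The two alternatives are distinguished by
\[
 T(v):=\eps^{-1/4}\int w^2hv .
\]

\begin{lemma}\label{lem:q}
For $v\in H^1(\R^3)$, let $t=\eps^{1/4}T(v)$ and $\zeta=v-th$. Then
\[
 \kappa\sqrt\eps\,t^2+\eps^2\|v\|_2^2\leq q(v),\qquad
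 \|\zeta\|_6^2\leq Cq(v),\qquad\|\zeta\|_4^2\leq C\eps^{-1/2}q(v).
\]
\end{lemma}

\begin{proof}
Since $\int w^2h\zeta=0$, the spectral gap gives
\[
 q(v)\geq C^{-1}\|\nabla\zeta\|_2^2+\eps^2\|v\|_2^2+\kappa\sqrt\eps\,t^2 .
\]
This proves the first two inequalities, and also $\eps t^2\leq q(v)$. On the ball $B_{1/\eps}$, H\"older's inequality gives $\|\zeta\|_{L^4(B_{1/\eps})}\leq C\eps^{-1/4}\|\zeta\|_6$. On its complement $E$ we have $\|h\|_{L^4(E)}\leq C\eps^{1/4}$ and $\|h\|_{L^6(E)}\leq C\eps^{1/2}$. Hence $\|v\|_{L^6(E)}\leq Cq(v)^{1/2}$, and
\[
 \|\zeta\|_{L^4(E)}\leq\|v\|_2^{1/4}\|v\|_{L^6(E)}^{3/4}+C|t|\eps^{1/4}\leq C\eps^{-1/4}q(v)^{1/2}.\qedhere
\]
\end{proof}

For nonzero $u,v\in\Hrad(\R^3)$, define a vector $\ell$ and a symmetric matrix $A$ by
\[
 \ell=(\|u\|^2,\|v\|_\eps^2),\quad A_{11}=\int u^4,\quad A_{12}=\beta\int u^2v^2,\quad A_{22}=\mu\int v^4 .
\]
By the Cauchy--Schwarz inequality,
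\begin{equation}\label{schur}
 \Delta_A:=A_{22}-A_{12}^2/A_{11}\geq(1-\tau_0^2)\|v\|_4^4,
\end{equation}
so $A$ is positive definite. Set
\[
 \Psi(u,v):=\max_{s_1,s_2\geq0}\mathcal E(\sqrt{s_1}u,\sqrt{s_2}v)
 =\max_{s_1,s_2\geq0}\Bigl(\frac12\ell\cdot s-\frac14s\cdot As\Bigr)=:F(\ell,A).
\]
The maximizer $s$ is unique and depends continuously on $(\ell,A)$, so $F$ is of class $C^1$. Maximizing over all of $\R^2$ gives
\begin{equation}\label{Psi}
 4\Psi(u,v)\leq\frac{\ell_1^2}{A_{11}}+\frac{(\ell_2-\ell_1A_{12}/A_{11})^2}{\Delta_A}.
\end{equation}
At a positive solution, $\ell=A(1,1)^T$. Hence $s=(1,1)$, and
\begin{equation}\label{Psisol}
 4\mathcal E(u,v)=4\Psi(u,v)=\frac{\|u\|^4}{\|u\|_4^4}+\Delta_A .
\end{equation}
Let $e(\kappa)=\inf\Psi$, and let $\mathcal M_\kappa$ be the set of positive radial $H^1$ solutions with energy $e(\kappa)$. By \eqref{Psisol}, its elements have least energy among such solutions.

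\begin{lemma}\label{lem:min}
The set $\mathcal M_\kappa$ is nonempty. For fixed $\eps$, if $\kappa_k\to\kappa$ in the above range and $(u_k,v_k)\in\mathcal M_{\kappa_k}$, then a subsequence converges in $H^1\times H^1$ to an element of $\mathcal M_\kappa$.
\end{lemma}

\begin{proof}
The functional $\Psi$ is unchanged when either function is multiplied by a nonzero constant. So we may normalize $\|u\|_4=\|v\|_4=1$, and then $4\Psi\geq\max\{\ell_1^2,\ell_2^2/\mu\}$. The embedding $\Hrad(\R^3)\subset L^4$ is compact and $F$ is nondecreasing in $\ell$. Hence $\Psi$ has a nonnegative minimizer $(u,v)$. Let $s\neq0$ be the corresponding maximizer. The equation $\Psi'(u,v)=0$ says that $(\sqrt{s_1}u,\sqrt{s_2}v)$ solves \eqref{uneq}.

If $s_2=0$, then $\sqrt{s_1}u=w$. Maximality in $s_2$ then gives $q(v)\leq0$, contrary to Lemma~\ref{lem:q}. If $s_1=0$, then $\sqrt{s_2}v=\mu^{-1/2}\eps w(\eps\,\cdot)$. Maximality in $s_1$ then gives $\|u\|^2\leq\eps^2\|w\|_\infty^2\|u\|_2^2$, which is impossible for small $\eps$. Thus $s_1,s_2>0$, and the strong maximum principle shows that the solution belongs to $\mathcal M_\kappa$.

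For the second assertion, note that $\limsup e(\kappa_k)\leq e(\kappa)$. Along a subsequence, the normalized pairs therefore converge weakly and in $L^4$ to a pair with data $\ell,A$ and maximizer $s$. We may also assume $\ell_k\to\bar\ell\geq\ell$. Then
\[
 e(\kappa)\geq F(\bar\ell,A)\geq F(\ell,A)+\tfrac12(\bar\ell-\ell)\cdot s,\qquad F(\ell,A)\geq e(\kappa).
\]
So the limit minimizes $\Psi$. It follows that $s_1,s_2>0$, and then that $\bar\ell=\ell$. The convergence is therefore strong, and the maximizers converge as well.
\end{proof}

\begin{lemma}\label{lem:est}
Every $(u,v)\in\mathcal M_\kappa$ satisfies
\begin{gather}
 q(v)\leq C\|v\|_4^4\leq C\eps\min\{1,\kappa^2\},\label{small}\\
 \|u-w-\beta L^{-1}(wv^2)\|\leq C\eps .\label{uexp}
\end{gather}
Moreover, there are constants $c_*,C_*>0$ such that
\begin{equation}\label{Tbounds}
 c_*-\kappa^2\leq\frac{T(v)^2}\kappa\leq\frac{C_*}{\kappa^2}.
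\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Psi} and \eqref{schur}, every nonzero $\phi\in\Hrad$ gives
\[
 4e(\kappa)\leq4\Psi(w,\phi)\leq\|w\|_4^4+C\,q(\phi)^2/\|\phi\|_4^4 .
\]
The last term is at most $C\eps$ for $\phi=w(\eps\,\cdot)$. By \eqref{heps}, it is at most $C\kappa^2\eps$ for $\phi=h_\eps$. Comparing with \eqref{Psisol}, we find
\[
 \Bigl(\frac{\|u\|^4}{\|u\|_4^4}-\|w\|_4^4\Bigr)+(1-\tau_0^2)\|v\|_4^4\leq C\eps\min\{1,\kappa^2\}.
\]
Both terms on the left are nonnegative. The first equation of \eqref{uneq} gives $\|u\|^2/\|u\|_4^2=\|u\|_4^2+O(\|v\|_4^2)$. So $u$ is an almost extremal nonnegative radial function with $\|u\|_4\to\|w\|_4$. By compactness and the uniqueness of $w$, $u\to w$ in $H^1$ as $\eps\to0$, uniformly in $\kappa$.

The difference $\psi=u-w$ solves $L\psi=3w\psi^2+\psi^3+\beta uv^2$. Inverting $L$ gives first $\|\psi\|\leq C\|v\|_4^2$, and then \eqref{uexp}. The second equation of \eqref{uneq} can be written as
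\begin{equation}\label{veq}
 q(v,\phi)=\mu\int v^3\phi+\beta\int(u^2-w^2)v\phi\qquad\text{for all }\phi\in H^1,
\end{equation}
where $q(\cdot,\cdot)$ is the associated bilinear form. Taking $\phi=v$ completes the proof of \eqref{small}.

Write $T=T(v)$. Lemma~\ref{lem:q} gives $\kappa\eps T^2\leq q(v)\leq C\eps$, which is the upper bound in \eqref{Tbounds}. The same lemma and \eqref{small} give
\[
 q(v)\leq C\|v\|_4^4\leq C\bigl(t^4+\eps^{-1}q(v)^2\bigr)\leq Cq(v)\Bigl(\frac{T^2}\kappa+\kappa^2\Bigr).
\]
Dividing by $q(v)>0$ gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that $\eps\to0$ and $\kappa\to\bar\kappa\in(0,\infty)$ along a sequence, that $(u,v)\in\mathcal M_\kappa$, and that $T(v)\to\bar T$. Then
\[
 \bar\kappa\bar T=\Lambda\bar T^3,\qquad\text{where }\Lambda:=\mu\int h^4+2\tau_0^2\int wh^2\,L^{-1}(wh^2).
\]
\end{lemma}

\begin{proof}
Let $\hat v=\eps^{-1/4}v$. By \eqref{small} and Lemma~\ref{lem:q}, $\hat v$ is bounded in $L^4$ and converges to $\bar Th$ in $L^6$, hence also in $L^4_{\mathrm{loc}}$. Since $h_\eps\to h$ in $L^4$, it follows that
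\[
 \int w^2\hat vh_\eps\to\bar T,\qquad\int\hat v^3h_\eps\to\bar T^3\int h^4,\qquad\hat vh_\eps\to\bar Th^2\ \text{ in }L^2 .
\]
Also $w\hat v^2\to\bar T^2wh^2$ in $L^{4/3}$. So \eqref{uexp} gives
\[
 \eps^{-1/2}(u^2-w^2)\to2\tau_0\bar T^2\,w\,L^{-1}(wh^2)\quad\text{in }L^2 .
\]
By the Cauchy--Schwarz inequality for $q_0$, together with \eqref{heps} and \eqref{small}, we have $|q_0(v,h_\eps)|\leq C\eps$. Now take $\phi=h_\eps$ in \eqref{veq}, divide by $\eps^{3/4}$, and pass to the limit.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ball}]
Let $u$ be a positive solution. By Lemma~\ref{lem:sym} it is radial, after a translation in case (W). Proposition~\ref{prop:sync} gives $u=u(0)\,y$, where $y=y_+=y_-$. By homogeneity, $K_+=K_-$ is a constant $K$, and $K>0$ by Proposition~\ref{prop:K}. Hence $\tilde w=K^{1/(p-1)}y$ is a positive radial solution of $-\Delta\tilde w+\lambda\tilde w=\tilde w^p$, and $u=\xi\tilde w$ for some $\xi\in(0,\infty)^n$. Substituting in \eqref{sys} gives $f(\xi)=\xi$. Conversely, every such product solves \eqref{sys}.

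In case (W), the existence of $\tilde w$ forces $p<p_S$ and $\tilde w=w$. In case (B), two positive solutions of the scalar problem form a positive solution of \eqref{sys} with $f(s)=(s_1^p,s_2^p)$. By what we have just proved, they coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
Take $f_i(s)=s_i\sum_j\beta_{ij}s_j^2$. Then $\partial_jf_i=2\beta_{ij}s_is_j$ for $j\neq i$, so (F1)--(F3) hold with $p=3<p_S$. With $\sigma_i=\xi_i^2$, the equation $f(\xi)=\xi$ becomes $B\sigma=(1,\dots,1)^T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We use the notation of Section~\ref{sec:uneq}. Choose $\theta\in(0,c_*)$ with $\theta\Lambda\neq1$. Then choose $0<\kappa_1<\kappa_2$ with
\[
 c_*-\kappa_1^2>\theta>C_*/\kappa_2^2 .
\]
For all small $\eps$, no element of $\mathcal M_\kappa$ with $\kappa\in[\kappa_1,\kappa_2]$ satisfies $T(v)^2=\theta\kappa$. Otherwise Lemma~\ref{lem:limit} would give $\theta\Lambda=1$.

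Fix such an $\eps$, and let
\[
 I_\pm:=\bigl\{\kappa\in[\kappa_1,\kappa_2]:\ \pm(T(v)^2-\theta\kappa)\geq0\text{ for some }(u,v)\in\mathcal M_\kappa\bigr\}.
\]
By Lemma~\ref{lem:min}, these sets are closed and cover $[\kappa_1,\kappa_2]$. By \eqref{Tbounds}, $\kappa_1\in I_+$ and $\kappa_2\in I_-$. Since the interval is connected, they have a common point $\kappa$. For $\beta=\tau_0-\kappa\sqrt\eps$, the set $\mathcal M_\kappa$ then contains one solution with $T(v)^2>\theta\kappa$ and another with $T(v)^2<\theta\kappa$.
\end{proof}

\begin{remark}
The two solutions in Theorem~\ref{thm:two} are radial about the origin and lie in $H^1$, so neither is a translate of the other. Since $\tau_0<1$, their coupling lies in the range $0<\beta<\min\{\mu_1,\mu_2\}$, in which equal frequencies give uniqueness.
\end{remark}

\end{document}
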